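\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Lq}{\Lambda_{\mathrm{quad}}}
\newcommand{\Lw}{\Lambda_{\mathrm{Wor}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{Flat connections and exterior algebras over classical Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebra of invariant differential forms on a classical Weyl group contains a family of
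anticommuting flat connections, analogous to the Dunkl elements of Fomin and Kirillov. In types
$A_{n-1}$ and $D_n$, Kirillov and Maeno found relations among them and conjectured that there are
no others. We prove the conjecture by giving a presentation of the algebra they generate, which
has dimension $2^{n-2}n!$. The presentation holds both in the quadratic exterior algebra and in
that of Woronowicz, and for the latter we also settle type $B_n$. As an application, the
noncommutative de Rham cohomology of $\Sym_n$ contains, for every $n$, an exterior algebra with
generators of degrees $1,3,\ldots,2n-3$.
\end{abstract}

\section{Introduction}

A conjugacy-stable set of non-trivial elements of a finite group determines a bicovariant
differential calculus in the sense of Woronowicz \cite{Wor}. Its left-invariant forms make up a
Nichols algebra $\Lw$. Since the relations of $\Lw$ are hard to describe, one often works with its
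quadratic cover $\Lq$. For the transpositions in $\Sym_n$ these algebras were studied by Majid
\cite{Majid}, who observed that $\Lq$ differs only by signs from the Fomin--Kirillov algebra
\cite{FK}.

The Fomin--Kirillov algebra owes much of its interest to its commuting Dunkl elements, which
generate a copy of the cohomology ring of the flag variety. Bazlov \cite{Bazlov} extended this
picture to all finite Coxeter groups by means of Nichols algebras. Majid showed that the
counterparts $\theta_1,\ldots,\theta_n$ of the Dunkl elements in $\Lq$ anticommute and are, up to
sign, flat connections. It is then natural to ask which algebra takes the place of the cohomology
ring.

This question was taken up by Kirillov and Maeno \cite{KM}. They described a set of relations among
the flat connections in $\Lq$ for the Weyl groups of types $A$ and $D$, and conjectured that the
set is complete. We know of no later progress on this conjecture.

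In this paper we determine all relations among the $\theta_i$ (Theorem \ref{thm:main}). In types
$A_{n-1}$ and $D_n$ the answer is the same in $\Lq$ and in $\Lw$: the flat connections generate the
quotient of a skew polynomial ring by a regular sequence of degrees $2,4,\ldots,2n-4,n-1,n$. The
proof does not require knowing whether $\Lq=\Lw$. In type $B_n$ we obtain a presentation inside
$\Lw$. We make no claim about the quartic cover of $\Lw$ used in \cite{KM} for that type.

The proof shows in addition that the flat connections generate a direct summand of the complex
$\Lw$, and this gives access to de Rham cohomology. The cohomology of $\Sym_3$ was computed in
\cite{MR}, and $H^1(\Sym_n)$ for $n<6$ in \cite{Majid}. Majid noted that the answer for $\Sym_3$
agrees with that for the quantum group $SL_q(2)$, and suggested that this reflects a form of
Schur--Weyl duality. We show that the de Rham cohomology of $\Sym_n$ always contains a copy of the
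cohomology ring of the unitary group $U(n-1)$ (Theorem \ref{thm:deRham}). For $n=3$ this is the
whole cohomology.

Several of our tools come from earlier work. Detecting non-zero elements of a Nichols algebra by
skew derivations is the method of \cite{Bazlov}. On skew polynomials these derivations become odd
divided differences, as in \cite{EKL}, and suitable sums of them satisfy the relations of an odd
double affine Hecke algebra of Khongsap and Wang \cite{KW}. We construct eigenvectors with
intertwiners of the kind used for Jack polynomials in \cite{KS} and for double affine Hecke
algebras in \cite{SV}. The device of adding a variable to each Dunkl element appears in
\cite{KMext}.

The text is organized as follows. In \S\ref{sec:basic} we fix notation and state the main theorem,
which is proved in \S\ref{sec:proof}. There, the relations are obtained from a bound on
factorizations of the identity into transpositions, and their completeness from a count of alcoves
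in a parallelepiped. In \S\ref{sec:app} we derive the result on cohomology, and we carry the main
theorem over to the algebras of Fomin--Kirillov and Bazlov by a Clifford twist.

\section{Basic Notions}\label{sec:basic}

Throughout, $\K$ is a field of characteristic zero and $n\geq2$. We write $[n]=\{1,\ldots,n\}$ and
$[k]_q=1+q+\cdots+q^{k-1}$.

\subsection{Weyl groups and exterior algebras}

Let $W$ be the Weyl group of type $A_{n-1}$, $D_n$ or $B_n$, acting by signed permutations on an
orthonormal basis $v_1,\ldots,v_n$ of $\K^n$, and let $T$ be its set of reflections. The
reflections in the roots $v_i-v_j$, $v_i+v_j$ and $v_i$ are denoted by $(ij)$, $\overline{(ij)}$
and $(i)$. Only the first kind occurs in type $A$, and only the first two in type $D$.

Let $V$ be the vector space with basis $e_t$, $t\in T$, and let $\cT(V)$ be its tensor algebra. We
abbreviate the basis vectors to $e_{ij}$, $\bar e_{ij}$ and $e_i$. The operator
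\[
c(e_s\otimes e_t)=-e_{sts}\otimes e_s
\]
satisfies the braid equation. Let $c_j$ be its action on the factors $j,j+1$ of $V^{\otimes k}$.
For $w\in\Sym_k$ with reduced expression $s_{j_1}\cdots s_{j_l}$ put $c_w=c_{j_1}\cdots c_{j_l}$,
and let $A_k=\sum_{w\in\Sym_k}c_w$.

\begin{defi}
The \emph{Woronowicz exterior algebra} and the \emph{quadratic exterior algebra} of $W$ are
\[
\Lw=\cT(V)\Big/\bigoplus_{k}\ker A_k,\qquad \Lq=\cT(V)/(\ker A_2).
\]
\end{defi}

There is a surjection $\Lq\to\Lw$, which is bijective in degrees at most $2$. In type $A$ the
defining relations of $\Lq$ are
\begin{equation}\label{eq:quad}
e_{ij}^2=0,\qquad e_{ij}e_{kl}+e_{kl}e_{ij}=0,\qquad e_{ij}e_{jk}+e_{jk}e_{ki}+e_{ki}e_{ij}=0
\end{equation}
for distinct $i,j,k,l$, see \cite[Proposition 3.1]{Majid}.

Let $\Lambda$ be either algebra. The element $\theta=\sum_{t\in T}e_t$ has square zero, so
\[
du=\theta u-(-1)^ku\theta,\qquad u\in\Lambda^k,
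\]
is a differential. The de Rham complex of $W$ is $\K^W\otimes\Lambda$, where $\K^W$ is the algebra
of functions on $W$, and $(\Lambda,d)$ is its subcomplex of forms invariant under left translation
\cite[\S2]{Majid}. Averaging over $W$ shows that $H(\Lambda,d)$ is a subalgebra of the de Rham
cohomology. A $1$-form $\alpha$ is a \emph{flat connection} if $d\alpha+\alpha^2=0$.

\subsection{Skew derivations and the bilinear form}

For $t\in T$ let $\tau_t$ be the automorphism of $\cT(V)$ given by $e_s\mapsto-e_{tst}$. Define
operators $\partial_t$ and $D$ on $\cT(V)$ by
\begin{align*}
\partial_t(e_s)&=\delta_{s,t},&\partial_t(fg)&=f\,\partial_t(g)+\partial_t(f)\,\tau_t(g),\\
D(e_s)&=1,&D(fg)&=D(f)\,g+(-1)^{\deg f}f\,D(g).
\end{align*}
Let $(\ ,\ )$ be the bilinear form on $\cT(V)$ for which the words in the $e_t$ are orthonormal.
Put $\langle f,g\rangle=(A_kf,g)$ for $f\in V^{\otimes k}$. The following facts are standard.

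\begin{lem}\label{lem:form}
\begin{enumerate}
\item[(i)] The operators $\partial_t$ and $D$ descend to $\Lw$. A homogeneous element of $\Lw$ of
positive degree that is killed by every $\partial_t$ is zero.
\item[(ii)] The form $\langle\ ,\ \rangle$ descends to $\Lw$, and
\[
\langle f,ge_t\rangle=\langle\partial_tf,g\rangle,\qquad
\langle f,\theta g\rangle=\langle Df,g\rangle .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Decomposing $\Sym_k$ into cosets of its two standard subgroups $\Sym_{k-1}$ gives
\[
A_k=(A_{k-1}\otimes1)\sum_{j=1}^kc_{k-1}\cdots c_j=(1\otimes A_{k-1})\sum_{j=1}^kc_1\cdots c_{j-1}.
\]
The first sum sends $f$ to $\sum_t\partial_tf\otimes e_t$. The $j$-th term of the second sum deletes
the $j$-th letter of a word, places a conjugate of that letter in front, and multiplies by
$(-1)^{j-1}$. So the second sum has the form $f\mapsto\sum_te_t\otimes\partial'_tf$ with
$\sum_t\partial_t'=D$. This proves (i) and the two formulas in (ii).

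Finally, $c$ is orthogonal for $(\ ,\ )$. If $w_0$ is the longest element of $\Sym_k$, the transpose
of $A_k$ is therefore $\sum_wc_w^{-1}=\sum_wc_{w_0}^{-1}c_{w_0w^{-1}}=c_{w_0}^{-1}A_k$. Hence the left
and right radicals of $\langle\ ,\ \rangle$ on $V^{\otimes k}$ both equal $\ker A_k$.
\end{proof}

\subsection{Skew polynomials}

Let $P$ be the graded algebra with generators $x_1,\ldots,x_n$ of degree one and relations
$x_ix_j=-x_jx_i$ for $i\neq j$. The group $\Sym_n$ acts by permuting the generators. We write
$s_{ij}$ for the action of a transposition and $\Pi$ for the automorphism $x_i\mapsto-x_i$,
$i\in[n]$.

The squares $y_i=x_i^2$ are central. The algebra $P$ is free over $\K[y_1,\ldots,y_n]$, with basis
the increasing products $x_I=\prod_{i\in I}x_i$ for $I\subseteq[n]$. Let $\eps_k$ be the $k$-th
elementary symmetric polynomial in the $y_i$, and set
\[
b=x_1\cdots x_n,\qquad a_i=x_{[n]\setminus\{i\}},\qquad a=\sum_{i=1}^n(-1)^{i-1}a_i.
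\]
The $a_i$ anticommute pairwise, and $x_ja_i=(-1)^na_ix_j$ for $j\ne i$. Consequently
\begin{equation}\label{eq:ab}
b^2=\pm\eps_n,\qquad a^2=\pm\eps_{n-1},\qquad x_jb=(-1)^{n-1}bx_j,\qquad x_ja-(-1)^nax_j\in\K b .
\end{equation}

We define operators $\partial_{ij}$ (for $i\neq j$) and $\partial_i$ on $P$ by
\begin{align*}
\partial_{ij}(x_k)&=\delta_{ik}+\delta_{jk},&
\partial_{ij}(fg)&=f\,\partial_{ij}(g)+\partial_{ij}(f)\,\Pi s_{ij}(g),\\
\partial_{i}(x_k)&=\delta_{ik},&
\partial_{i}(fg)&=f\,\partial_{i}(g)+\partial_{i}(f)\,\Pi(g).
\end{align*}
These rules first define operators on the free algebra. A direct check shows that they kill
$x_kx_l+x_lx_k$ for $k\ne l$, so they descend to $P$. Their kernels are subalgebras. Since
$\partial_{ij}$ kills $y_i+y_j$, $x_ix_j$ and $x_k$ for $k\neq i,j$, and $\partial_i$ kills every
$y_k$, we have
\begin{equation}\label{eq:kill}
\partial_{ij}\eps_k=\partial_i\eps_k=0 .
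\end{equation}

\subsection{The algebra generated by the flat connections}

For $i\in[n]$ we set
\[
\theta_i=\begin{cases}
\sum_{j\neq i}e_{ij}&\text{in type }A_{n-1},\\[2pt]
\sum_{j\neq i}(e_{ij}+\bar e_{ij})&\text{in type }D_n,\\[2pt]
\sum_{j\neq i}(e_{ij}+\bar e_{ij})+2e_i&\text{in type }B_n.
\end{cases}
\]

\begin{lem}\label{lem:pi}
The $\theta_i$ anticommute pairwise in $\Lq$, and each $-\theta_i$ is a flat connection. The
homomorphism $\pi\colon P\to\Lw$, $x_i\mapsto\theta_i$, satisfies
\[
\partial_t\pi=\pi\partial_{ij}\quad\text{for }t=(ij),\ \overline{(ij)},\qquad
\partial_{t}\pi=2\pi\partial_i\quad\text{for }t=(i),
\]
whenever $t\in T$.
\end{lem}

\begin{proof}
Conjugation by $(ij)$ or $\overline{(ij)}$ permutes the $\theta_k$ as the transposition of $i$ and
$j$ does, while conjugation by $(i)$ fixes them. So the formulas hold for the map from the free
algebra to $\cT(V)$. It follows that every $\partial_t$ kills $\theta_k\theta_l+\theta_l\theta_k$
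for $k\neq l$, so this element lies in $\ker A_2$. Since $2\theta=\sum_i\theta_i$, we obtain
$d\theta_i=\theta_i^2$.
\end{proof}

In type $A$ the first assertion is \cite[Proposition 3.4]{Majid}. We can now state the main result.
Let $J\subset P$ be the two-sided ideal
\[
J=\begin{cases}
(\eps_1,\ldots,\eps_n,a,b)&\text{in types }A_{n-1}\text{ and }D_n,\\
(\eps_1,\ldots,\eps_n)&\text{in type }B_n.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $\Lambda$ be $\Lq$ or $\Lw$ in types $A_{n-1}$ and $D_n$, and let $\Lambda=\Lw$ in type $B_n$.
Then $x_i\mapsto\theta_i$ induces an isomorphism from $P/J$ onto the subalgebra $R\subseteq\Lambda$
generated by $\theta_1,\ldots,\theta_n$. The Hilbert series of $R$ is
\[
[n]_q[n-1]_q\prod_{k=1}^{n-2}[2k]_q\quad\text{in types }A_{n-1},\,D_n,\qquad\qquad
\prod_{k=1}^{n}[2k]_q\quad\text{in type }B_n,
\]
so that $\dim R=2^{n-2}n!$ and $\dim R=2^nn!$, respectively. Moreover, the form
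$\langle\ ,\ \rangle$ is non-degenerate on $R\subseteq\Lw$.
\end{thm}

\begin{rem}
In types $A$ and $D$ the theorem says that all relations among the anticommuting elements
$\theta_i$ follow from
\[
\sum_i\theta_i^{2k}=0\ \ (k\geq1),\qquad \theta_1\cdots\theta_n=0,\qquad
\sum_i(-1)^i\theta_1\cdots\widehat{\theta_i}\cdots\theta_n=0 .
\]
These relations are due to Kirillov and Maeno, and their completeness in $\Lq$ is the conjecture of
\cite{KM}. We quote their list from memory. The theorem does not depend on its exact form, because
we prove the relations again and identify the whole ideal. For $\Sym_3$ the $\theta_i$ span $V$,
and we recover the known series $[2]_q^2[3]_q$ of $\Lambda$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We compute the dimension of $P/J$, show that $P/J$ maps onto $R$, and then exhibit enough linearly
independent elements of $R$.

\subsection{The size of the quotient}

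\begin{lem}\label{lem:hilb}
The Hilbert series of $P/J$ is the one displayed in Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
The $\eps_k$, in any order, form a regular sequence in $\K[y_1,\ldots,y_n]$, and therefore on $P$.
As $P$ has Hilbert series $(1-q)^{-n}$, this settles type $B$.

In the other types, \eqref{eq:ab} shows that $J$ is generated by $\eps_1,\ldots,\eps_{n-2},b,a$. In
$P'=P/(\eps_1,\ldots,\eps_{n-2})$ the element $b$ is normal, and it is not a zero divisor because
$b^2=\pm\eps_n$ is not. Let $P''=P'/(b)$. Multiplication by $b$ embeds $P''$ in $P'/(\eps_n)$, so
$\eps_{n-1}$ is not a zero divisor in $P''$. By \eqref{eq:ab}, $a$ is then a normal element of
$P''$ and not a zero divisor. Passing to the quotient by a normal non-zero-divisor of degree $m$
multiplies the Hilbert series by $1-q^m$, and the claim follows.
\end{proof}

\subsection{The relations}

We need a classical bound of Hurwitz. To a word in transpositions of $[n]$ we attach the graph on
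$[n]$ whose edges are its letters.

\begin{lem}\label{lem:hurwitz}
A word in transpositions whose product is the identity and whose graph is connected has length at
least $2n-2$.
\end{lem}

\begin{proof}
Multiply the letters one at a time. Each step either joins two cycles or splits one, and the two
kinds of step are equally frequent because the product is the identity. A letter that links two
components of the graph formed by the preceding letters joins two cycles, and there are $n-1$ such
letters.
\end{proof}

Let $W=\Sym_n$ for the moment. The relations \eqref{eq:quad} preserve both the product of a word and
the partition of $[n]$ into the components of its graph. Hence $\Lq$ is the direct sum of subspaces
indexed by a degree, a permutation and a set partition. Let $\cA=P\otimes\Lq$ be the algebra
containing $P$ and $\Lq$ in which
\[
e_{ij}f=\Pi s_{ij}(f)\,e_{ij},\qquad f\in P.
\]
For $i\neq j$ we have $x_i\theta_j+\theta_jx_i=(x_i-x_j)e_{ij}$. Hence the elements $x_i+\theta_i$
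anticommute pairwise, and there is a homomorphism
\[
\mu\colon P\to\cA,\qquad x_i\mapsto x_i+\theta_i.
\]

\begin{prop}\label{prop:mu}
The map $\mu$ fixes $a$, $b$ and $\eps_1,\ldots,\eps_n$.
\end{prop}

\begin{proof}
There is an odd derivation $\delta$ of $\cA$ with $\delta(x_i)=1$ and $\delta(e_{ij})=0$. It
satisfies $\delta\mu=\mu\delta$ on $P$, and $\delta(b)=a$. So if $\mu$ fixes $b$, then it fixes $a$,
and by \eqref{eq:ab} it fixes $\eps_{n-1}$ and $\eps_n$ as well. It is thus enough to treat
$f\in\{b,\eps_1,\ldots,\eps_{n-2}\}$.

We argue by induction on $n$. The statement is trivial for one variable, and for $n=2$ we have
$(x_1+e_{12})(x_2+e_{12})=x_1x_2$. Let $n\geq3$, so that $\deg f<2n-2$, and suppose that
$h=\mu(f)-f$ is not zero.

We first show that only connected graphs contribute to $h$. Let $[n]=I\sqcup I'$ with both parts
non-empty, and let $\rho$ be the endomorphism of $\cA$ that kills the $e_{ij}$ with $i\in I$,
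$j\in I'$ and fixes the other generators. It is the projection onto the summands whose partition
refines $\{I,I'\}$. On the variables indexed by $I$, the map $\rho\mu$ is the map $\mu$ for the set
$I$, and likewise for $I'$. Now $f$ is a polynomial in the elements $b$ and $\eps_k$ attached to $I$
and to $I'$. By induction $\rho\mu(f)=f$, that is, $\rho(h)=0$. As $I$ is arbitrary, $h$ lies in the
sum of the summands with connected graph.

Next, write $h=h_k+h_{k+1}+\cdots$ with $h_l\in P\otimes\Lq^l$ and $h_k\neq0$. Then
$1\leq k\leq\deg f$. The element $\eps_l$ is central in $\cA$, and $b$ commutes with all $x_i$ and
all $e_{ij}$ up to the same sign $(-1)^{n-1}$. In both cases $f$ commutes with
$\mu(y_i)=(x_i+\theta_i)^2$. So does $\mu(f)$, because $y_i$ is central in $P$. Taking the terms of
lowest degree in $\Lq$, we find that $h_k$ commutes with every $y_i$. The component $h_{k,w}$ of
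$h_k$ belonging to $w\in\Sym_n$ satisfies $h_{k,w}y_i=y_{w(i)}h_{k,w}$, whence
$(y_{w(i)}-y_i)h_{k,w}=0$. Since $\cA$ is free over $\K[y_1,\ldots,y_n]$, this forces $h_{k,w}=0$
for $w\neq1$.

Thus $h_k$ is a combination of words of length $k$ with connected graph and trivial product. Lemma
\ref{lem:hurwitz} gives $k\geq2n-2>\deg f$, a contradiction.
\end{proof}

\begin{cor}\label{cor:rel}
For each $\Lambda$ in Theorem \ref{thm:main}, the map $P\to\Lambda$, $x_i\mapsto\theta_i$, vanishes
on $J$.
\end{cor}

\begin{proof}
In type $A$, apply the homomorphism $\cA\to\Lq$ that kills the $x_i$ to the identities of
Proposition \ref{prop:mu}. The linear map $e_{ij}\mapsto e_{ij}+\bar e_{ij}$ commutes with the
braidings, so it induces a homomorphism from $\Lq$ of type $A_{n-1}$ to $\Lq$ of type $D_n$. This
homomorphism sends $\theta_i$ to $\theta_i$, which settles type $D$. In both types the result
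passes to the quotient $\Lw$. In type $B$ it follows from \eqref{eq:kill} and Lemmas
\ref{lem:form}(i) and \ref{lem:pi}.
\end{proof}

\subsection{Anticommuting Dunkl operators}

Put $\kappa=0$ in types $A$ and $D$, and $\kappa=2$ in type $B$. Let $L_i$ be left multiplication by
$x_i$ on $P$, and set
\[
\eta_i=\sum_{j\neq i}\partial_{ij}+\kappa\,\partial_i,\qquad Y_i=\Pi\eta_i .
\]
Then $wY_iw^{-1}=Y_{w(i)}$ for $w\in\Sym_n$, and the Leibniz rules give
\begin{equation}\label{eq:daha}
Y_iL_j+L_jY_i=s_{ij}\quad(i\neq j),\qquad Y_iL_i+L_iY_i=\kappa+\sum_{j\neq i}s_{ij}.
\end{equation}

Let $N\subset P$ consist of the $f$ such that $Y_{i_1}\cdots Y_{i_r}f$ has zero constant term for all
$r\geq0$ and all $i_1,\ldots,i_r$. This is a graded subspace, and $1\notin N$. It is stable under
$\Sym_n$ and the $Y_i$, and by \eqref{eq:daha} also under the $L_i$.

By Lemmas \ref{lem:form}(ii) and \ref{lem:pi} we have
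$\langle\pi(f),g\theta_i\rangle=m\langle\pi(\eta_if),g\rangle$, where $m=1$ in type $A$ and $m=2$
otherwise. On homogeneous elements $Y_i$ and $\eta_i$ differ only by a sign. Therefore
\begin{equation}\label{eq:N}
N=\{f\in P\mid\langle\pi(f),\pi(P)\rangle=0\}\supseteq\ker\pi .
\end{equation}

We bound $\dim P/N$ from below by producing simultaneous eigenvectors of the operators
\[
z_i=-L_iY_i+\sum_{k<i}s_{ki},\qquad i\in[n].
\]

\begin{defi}
A vector $(u_1,\ldots,u_n)\in\Z^n$ is a \emph{weight} if there is $f\in P\setminus N$ with
$z_if=u_if$ for all $i$.
\end{defi}

Taking $f=1$ shows that $(0,1,\ldots,n-1)$ is a weight.

\begin{lem}\label{lem:moves}
Let $(u_1,\ldots,u_n)$ be a weight.
\begin{enumerate}
\item[(i)] If $u_i-u_{i+1}\notin\{0,1,-1\}$, then exchanging $u_i$ and $u_{i+1}$ gives a weight.
\item[(ii)] If $u_n+\kappa\neq0$, then $(-u_n-\kappa,u_1,\ldots,u_{n-1})$ is a weight.
\end{enumerate}
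\end{lem}

\begin{proof}
Let $f\notin N$ be an eigenvector of the given weight.

(i) The operator $s=s_{i,i+1}$ commutes with $z_j$ for $j\neq i,i+1$, and
\[
z_is=sz_{i+1}-1,\qquad z_{i+1}s=sz_i+1.
\]
Hence $\bigl(s+(u_i-u_{i+1})^{-1}\bigr)f$ is an eigenvector with $u_i$ and $u_{i+1}$ exchanged. It
is not in $N$, because $s+\lambda$ is invertible in $\K\Sym_n$ for $\lambda\neq\pm1$.

(ii) Let $\zeta\in\Sym_n$ be the cycle $i\mapsto i+1$, $n\mapsto1$, and put
\[
\Phi=\zeta L_n=L_1\zeta,\qquad\Psi=Y_n\zeta^{-1}=\zeta^{-1}Y_1.
\]
By \eqref{eq:daha} we have $\Psi\Phi=z_n+\kappa$ and $\Phi\Psi=-z_1$. Therefore
$z_1\Phi=-\Phi(z_n+\kappa)$. For $i<n$ we have $\zeta^{-1}z_{i+1}\zeta=z_i+s_{in}$, and
\[
z_iL_n=-L_i(s_{in}-L_nY_i)+L_n\sum_{k<i}s_{ki}=L_nz_i-s_{in}L_n .
\]
Together these give $z_{i+1}\Phi=\Phi z_i$. So $\Phi f$ is an eigenvector with the required
eigenvalues. It is not in $N$, because $\Psi\Phi f=(u_n+\kappa)f$ is not.
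\end{proof}

\subsection{Counting the weights}

Consider $\mathbb R^n$ with coordinates $p_0,\ldots,p_{n-1}$. The hyperplanes $p_k=m$ and
$p_k-p_l=m$, for $m\in\Z$, cut it into open simplices of volume $1/n!$, which we call
\emph{alcoves}. An alcove is specified by the integer parts $\lfloor p_k\rfloor$ together with the
order of the fractional parts.

We attach to an alcove $C$ a vector $u(C)\in\Z^n$ as follows. List the indices $0,\ldots,n-1$ by
increasing fractional part of $p_k$. Then replace the index $k$ by
\[
k\quad\text{if }\lfloor p_k\rfloor\text{ is even},\qquad
-k-\kappa\quad\text{if }\lfloor p_k\rfloor\text{ is odd}.
\]

Let $Q$ be the open parallelepiped defined by $0<p_k-p_{k-1}<2$ for $k\geq2$ and by
\begin{align*}
&0<p_0<1,\quad0<p_1-p_0<1&&\text{if }\kappa=0,\\
&0<p_0<2,\quad0<p_1-p_0<2&&\text{if }\kappa=2.
\end{align*}
Its faces lie in the hyperplanes above, and its volume is $2^{n-2}$ or $2^n$, respectively. So $Q$
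contains $2^{n-2}n!$ or $2^nn!$ alcoves. By Lemma \ref{lem:hilb}, this number is $\dim P/J$.

\begin{prop}\label{prop:alcoves}
The vectors $u(C)$, for the alcoves $C\subset Q$, are pairwise distinct weights.
\end{prop}

\begin{proof}
The vector $u(C)$ determines the order of the fractional parts and the parity of each
$\lfloor p_k\rfloor$. (For $\kappa=0$ and $k=0$, note that $\lfloor p_0\rfloor=0$ on $Q$.) So two
alcoves of $Q$ with the same vector contain points that are congruent modulo $2\Z^n$. The
inequalities defining $Q$ force these points to be equal, one coordinate after the other. This
proves distinctness.

The alcove $C_0$ given by $0<p_0<\cdots<p_{n-1}<1$ lies in $Q$, and $u(C_0)=(0,1,\ldots,n-1)$ is a
weight. Join a point of $C_0$ to a point of $C$ by a segment that meets the hyperplanes one at a
time. The segment stays in $Q$. We check that each crossing changes the vector by a move allowed in
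Lemma \ref{lem:moves}.

\begin{itemize}
\item Suppose that the hyperplane $p_k-p_l=m$ is crossed, with $k>l$. Then the adjacent entries
belonging to $k$ and $l$ are exchanged, and $\lfloor p_k\rfloor-\lfloor p_l\rfloor=m$.

If $m$ is even, the two entries differ by $\pm(k-l)$. We have $k-l\geq2$, since $p_{l+1}-p_l$ takes
no even value on $Q$.

If $m$ is odd, they differ by $\pm(k+l+\kappa)$. This has absolute value at least $2$ unless
$\kappa=0$ and $(k,l)=(1,0)$, and in that case $p_1-p_0$ takes no integer value on $Q$.

In both cases Lemma \ref{lem:moves}(i) applies.

\item Suppose that the hyperplane $p_k=m$ is crossed. Along the segment $p_k$ is monotone and
positive, and it starts in $(0,1)$, so it is increasing. The index $k$ moves from the last place to
the first, and its entry $u_n$ becomes $-u_n-\kappa$.

Before the crossing, $u_n+\kappa$ equals $k+\kappa$ or $-k$, according as $\lfloor p_k\rfloor$ is
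even or odd. It can vanish only if $k=0$. For $\kappa=0$ the coordinate $p_0$ crosses no integer.
For $\kappa=2$ it crosses only the value $1$, and then $u_n+\kappa=2$. So Lemma
\ref{lem:moves}(ii) applies.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The $z_i$ act on $P/N$, and simultaneous eigenvectors with distinct weights are linearly
independent. Proposition \ref{prop:alcoves} therefore gives $\dim P/N\geq\dim P/J$. On the other
hand, Corollary \ref{cor:rel} and \eqref{eq:N} give
\[
J\subseteq\ker(P\to\Lambda)\subseteq\ker\pi\subseteq N .
\]
So all these inclusions are equalities. Hence $R\simeq P/J$, and its Hilbert series is given by
Lemma \ref{lem:hilb}. By \eqref{eq:N}, the equality $N=\ker\pi$ says that $\langle\ ,\ \rangle$ is
non-degenerate on $R$.
\end{proof}

\begin{rem}
The proof also yields a basis of $R$, indexed by the alcoves of $Q$. The basis vector attached to
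$C$ is obtained from $1$ by the operators of Lemma \ref{lem:moves}, and its degree is
$\sum_k\lfloor p_k\rfloor$.
\end{rem}

\section{Applications}\label{sec:app}

In this section $\Lambda$ and $R$ are as in Theorem \ref{thm:main}, and we identify $R$ with $P/J$.

\subsection{De Rham cohomology}

Since $2\theta=\sum_ix_i$, the subalgebra $R$ is stable under $d$. On $R$ the differential is given
by $dx_i=x_i^2$, the formula used by Ellis and Qi \cite{EQ} for skew polynomials.

\begin{prop}\label{prop:summand}
The map $H(R,d)\to H(\Lambda,d)$ is injective.
\end{prop}

\begin{proof}
The inclusion of $R$ in $\Lw$ factors through $\Lambda$, so we may assume that $\Lambda=\Lw$. Let
$R^\perp=\{g\in\Lw\mid\langle R,g\rangle=0\}$. By Theorem \ref{thm:main}, $\Lw=R\oplus R^\perp$.
The algebra $R$ is stable under every $\partial_t$ by Lemma \ref{lem:pi}. It is stable under $D$
because each $D\theta_i$ is a scalar. By Lemma \ref{lem:form}(ii), $R^\perp$ is then stable under
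left and right multiplication by $\theta$, and hence under $d$. So $R$ is a direct summand of the
complex $\Lw$.
\end{proof}

Let $r=n-1$ in types $A_{n-1}$ and $D_n$, and $r=n$ in type $B_n$. For $1\leq k\leq r$ put
\[
\gamma_k=\sum_{i=1}^n\theta_i^{2k-1}.
\]
The power sums in the $y_i$ vanish in $R$, so
\[
d\gamma_k=\sum_iy_i^k=0,\qquad\gamma_k\gamma_l+\gamma_l\gamma_k=2\sum_iy_i^{k+l-1}=0 .
\]

\begin{lem}\label{lem:top}
The cocycle $\gamma_1\cdots\gamma_r$ is not exact in $R$.
\end{lem}

\begin{proof}
For $I\subseteq[n]$ let $\Delta_I=\prod_{i<j\text{ in }I}(y_j-y_i)$, and write $\Delta=\Delta_{[n]}$.
Since the $\gamma_k=\sum_ix_iy_i^{k-1}$ anticommute, we may antisymmetrize their product. This gives
\begin{equation}\label{eq:product}
\gamma_1\cdots\gamma_r=\frac1{r!}\sum_{i_1,\ldots,i_r}x_{i_1}\cdots x_{i_r}
\det\bigl(y_{i_j}^{k-1}\bigr)_{j,k}=\sum_{|I|=r}x_I\Delta_I .
\end{equation}
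We construct a linear form that vanishes on exact elements but not on this one.

Let $\bar P=P/(\eps_1,\ldots,\eps_n)$. It is free, with basis the $x_I$, over the coinvariant algebra
$\K[y_1,\ldots,y_n]/(\eps_1,\ldots,\eps_n)$, whose top component is spanned by $\Delta$. So the top
degree of $\bar P$ is $n^2$, with basis $b\Delta$, and the degree $n^2-1$ component has basis
$a_1\Delta,\ldots,a_n\Delta$. Let $\lambda_0\colon\bar P\to\K$ be the coefficient of $b\Delta$. For
$i\neq j$ both $x_ia_j\Delta$ and $a_j\Delta x_i$ vanish, while $x_ja_j=(-1)^{n-1}a_jx_j$. Hence
\begin{equation}\label{eq:trace}
\lambda_0(x_ih)=(-1)^{n-1}\lambda_0(hx_i)\qquad\text{for all }h\in\bar P.
\end{equation}

In type $B$ we have $R=\bar P$, and \eqref{eq:product} equals $b\Delta$. Since $n^2-1\equiv n-1$
modulo $2$, equation \eqref{eq:trace} says that $\lambda_0\circ d=0$, and we are done.

In types $A$ and $D$, put $\lambda(f)=\lambda_0(baf)$. By \eqref{eq:ab} we have $baJ=0$ in $\bar P$.
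So $\lambda$ is a linear form on $R$, supported in degree $(n-1)^2$. Again by \eqref{eq:ab}, we have
$bax_i=-x_iba$ in $\bar P$. Then \eqref{eq:trace} gives $\lambda(x_if)=(-1)^n\lambda(fx_i)$. Since
$(n-1)^2-1\equiv n$ modulo $2$, it follows that $\lambda\circ d=0$.

It remains to evaluate $\lambda$ on \eqref{eq:product}, where now $x_I=a_j$ for
$I=[n]\setminus\{j\}$. For $i\neq j$ the element $ba_ia_j$ is a multiple of
$x_{[n]\setminus\{i,j\}}$ by a polynomial in the $y_k$, so it does not contribute to $\lambda_0$.
Also $a_j^2=\pm\prod_{i\neq j}y_i$, with a sign that is independent of $j$. Thus
\[
\lambda(\gamma_1\cdots\gamma_{n-1})
=\pm\lambda_0\Bigl(b\sum_{j=1}^n(-1)^{j-1}\Delta_{[n]\setminus\{j\}}\prod_{i\neq j}y_i\Bigr)
=\pm\lambda_0(b\Delta)=\pm1,
\]
by expansion of the Vandermonde determinant along its first column.
\end{proof}

\begin{thm}\label{thm:deRham}
The classes of $\gamma_1,\ldots,\gamma_r$ generate an exterior algebra of dimension $2^r$ in the de
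Rham cohomology of $W$ with respect to $\Lambda$. In particular, for both $\Lq$ and $\Lw$, the de
Rham cohomology of $\Sym_n$ contains a graded subalgebra isomorphic to $H^*(U(n-1),\K)$.
\end{thm}

\begin{proof}
The $\gamma_k$ are closed, anticommute and have square zero. So they define a homomorphism from the
exterior algebra on $r$ generators to $H(R,d)$. Every non-zero ideal of that exterior algebra
contains the product of all the generators, so the homomorphism is injective by Lemma
\ref{lem:top}. By Proposition \ref{prop:summand}, $H(R,d)$ embeds in $H(\Lambda,d)$, which embeds in
the de Rham cohomology.
\end{proof}

For $\Sym_3$ we obtain classes in degrees $0,1,3,4$, in agreement with the computation of
\cite{MR}.

\subsection{The algebras of Fomin--Kirillov and Bazlov}

Let $V^+$ be spanned by symbols $[\alpha]$, for $\alpha$ a root, subject to $[-\alpha]=-[\alpha]$.
It has the braiding $c^+([\alpha]\otimes[\beta])=[s_\alpha\beta]\otimes[\alpha]$. Its Nichols algebra
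$\cB$ is the one studied in \cite{Bazlov}, and in type $A$ the quadratic cover
$\cB_{\mathrm{quad}}$ is the Fomin--Kirillov algebra. The braidings $c$ and $c^+$ differ by a
cocycle twist coming from a double cover of $W$. This was proved by Vendramin \cite{Ven} for
$\Sym_n$, and by Carnovale and Maret \cite{CM} for Coxeter groups whose Coxeter matrix has finite
entries. We use the following explicit form of their twist.

Let $\Cl$ be the Clifford algebra of $\K^n$, with $v^2=(v,v)$, and consider the homomorphism
\[
\iota\colon\cT(V)\to\cT(V^+)\otimes\Cl,\qquad e_{s_\alpha}\mapsto[\alpha]\otimes\alpha .
\]

\begin{cor}
The elements $\iota(\theta_1),\ldots,\iota(\theta_n)$ generate a subalgebra of $\cB\otimes\Cl$
isomorphic to $P/J$. In types $A$ and $D$ the same holds in $\cB_{\mathrm{quad}}\otimes\Cl$. In
particular, in the tensor product of the Fomin--Kirillov algebra with $\Cl$, the elements
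$\sum_{j\neq i}[v_i-v_j]\otimes(v_i-v_j)$ generate an algebra of dimension $2^{n-2}n!$.
\end{cor}

\begin{proof}
Roots are invertible in $\Cl$, so $\iota$ is injective. The identity
$\alpha\beta=-(s_\alpha\beta)\alpha$ in $\Cl$ gives $\iota c_j=(c_j^+\otimes1)\iota$ for every $j$.
Hence $\iota$ intertwines $A_k$ with the corresponding operator for $c^+$. It therefore induces a
homomorphism $\Lq\to\cB_{\mathrm{quad}}\otimes\Cl$ and an injective homomorphism
$\Lw\to\cB\otimes\Cl$, which are compatible with the quotient maps. The statement now follows from
Theorem \ref{thm:main}.
\end{proof}

\end{document}
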